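\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\Fqt}{\mathbf{F}_q^{\times}}
\newcommand{\Fqb}{\overline{\mathbf{F}}_q}
\newcommand{\eps}{\varepsilon}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcN}{\mathcal{N}}

\begin{document}

\title{Cubic moments of $L$-functions in toroidal families: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fouvry, Kowalski, Michel and Sawin proved a lower bound of the expected size for the average of $L(1/2,\chi^a)L(1/2,\chi^b)L(1/2,\chi^c)$ over the characters of prime modulus, and an asymptotic formula when $a=b$. We give a short proof of their theorem, valid whenever no two of $a,b,c$ are opposite. Both statements follow from one fourth moment estimate. The only deep input is the classical bound for exponential sums with non-degenerate Laurent polynomials; no monodromy group is needed.
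\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given non-zero integers $a,b,c$ and a prime $q$, consider the real number
\[
M_{a,b,c}(q)=\frac1{q-1}\sum_{\chi\bmod q}L(1/2,\chi^a)L(1/2,\chi^b)L(1/2,\chi^c).
\]
Its behaviour as $q\to\infty$ was studied by Fouvry, Kowalski, Michel and Sawin in \cite{FKMS}. This paper gives a simpler proof of their main theorem. One condition on the exponents is needed.

\begin{definition}
A triple of non-zero setwise coprime integers, of any signs, is \emph{admissible} if no two of its entries have sum $0$. For such a triple we put
\[
D_{a,b,c}=\sum_{\substack{l,m,n\geq1\\ l^am^bn^c=1}}\frac1{\sqrt{lmn}}.
\]
\end{definition}

\begin{theorem}\label{th-main}
Let $(a,b,c)$ be admissible, let $d\geq1$ be an integer and let $q$ be a prime.
\begin{enumerate}
\item We have
\[
M_{ad,bd,cd}(q)\geq D_{a,b,c}+O_{a,b,c,d}(q^{-1/600+o(1)}).
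\]
\item If $a=b$, there is $\eta=\eta(a,c,d)>0$ such that
\[
M_{ad,ad,cd}(q)=D_{a,a,c}+O_{a,c,d}(q^{-\eta}).
\]
\end{enumerate}
The series $D_{a,b,c}$ converges. It equals $1$ if $a,b,c$ have the same sign, and exceeds $1$ otherwise.
\end{theorem}

\begin{remark}
In the language of \cite{FKMS}, admissible means not \emph{induced}. All \emph{galant} and \emph{oxozonic} triples are therefore admissible, and Theorem~\ref{th-main} contains \cite[Th.~1.2]{FKMS}, with the same main term. The \emph{sulfatic} and \emph{solvable} triples are admissible too. The authors of \cite{FKMS} report that they have since treated those triples, and the induced ones, by extending their method. As in \cite{FKMS}, equality in (1) is not proved for general $a\neq b$.
\end{remark}

\subsection{Related works}

Quadratic toroidal moments were introduced in \cite{FKM}. The cubic moment $M_{1,1,1}(q)$ is closely tied to the ternary divisor function in arithmetic progressions, studied by Friedlander--Iwaniec \cite{FI} and Heath-Brown \cite{HB}.

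The proof in \cite{FKMS} applies the bilinear and trilinear estimates of \cite{Bil}, which depend on quantitative sheaf theory, a stratification theorem and a version of the Goursat--Kolchin--Ribet criterion. To apply them, the monodromy of certain hypergeometric sheaves is classified, using work of Katz, Katz--Tiep and Beukers--Heckman. A theorem of Pierce \cite{Pierce} is used for $a=b$, and a separate argument compares even and odd characters. We need none of these steps. From \cite{FKMS} we keep the general plan: the reduction to twisted moments, the use of positivity, the division into ranges, and the merging of two variables when $a=b$.

The analytic tool is the ``shift by $+uv$'', which goes back to Vinogradov, Burgess and Karatsuba, and which is applied to exponential sums in \cite{FI,FM,KMS,Bil}. The closest precedent for Proposition~\ref{pr-fourth} is the bound of Bourgain and Garaev \cite[Th.~1]{BG} for the additive energy of the reciprocals of an interval. Their exponent $8/3$ reappears here, and Lemma~\ref{lm-count} extends a counting observation of theirs. Complete sums are estimated by the theorem of Adolphson--Sperber \cite{AS} and Denef--Loeser \cite{DL}, which depends on Deligne's work \cite{De}. Chen and Lin \cite{CL} have used this toric theory for the Birch--Bombieri sum of \cite{FI}.

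\subsection{Overview of the proof}

We cut the three Dirichlet series into dyadic blocks of lengths $N_1,N_2,N_3$. When $N_1N_2N_3\leq q^{2-\delta}$, orthogonality gives the main term plus a non-negative remainder. Otherwise Poisson summation leads to sums
\[
\sum_{h_1,h_2,h_3}K(h_1^ah_2^bh_3^c),\qquad 0<|h_j|\leq H_j,\quad H_1H_2H_3\approx q,
\]
where $K$ is a bounded exponential sum, and we must save a power of $q$. Merging two of the variables into one variable $s$, it suffices to bound
\[
\sum_{s\in\Fqt}\Bigl|\sum_{0<|h|\leq H}K(sh^k)\Bigr|^4
\]
by slightly less than $qH^3$.

A check on Newton polyhedra shows that $\sum_sK(st_1)\cdots K(st_4)$ cancels unless $t$ lies on an explicit hypersurface. This alone gives $qH^3$, which just fails. But the hypersurface is a cone. If we write $h=m+pv$, then for most $(v_1,\dots,v_4)$ it restricts the \emph{ratio} $m/p$ to $O(1)$ values. There are far more than $H$ ratios, and this gives the saving.

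The same estimate, for a simpler function $K$, handles the range where one $H_j$ is very small. It also bounds the non-negative remainder when $a=b$.

\subsection{Structure of the paper}

\begin{itemize}
\item In \S\ref{sec-complete} we estimate the complete sums, and in \S\ref{sec-fourth} we prove the fourth moment bound.
\item In \S\ref{sec-moment} we write the moment in terms of two sums $M_1$ and $M_2$, which are treated in \S\ref{sec-M1} and \S\ref{sec-M2}.
\item In \S\ref{sec-end} we deduce Theorem~\ref{th-main}.
\end{itemize}

\subsection*{Notation}

We fix an admissible triple $\mathbf a=(a_1,a_2,a_3)=(a,b,c)$ and $d\geq1$. Implied constants may depend on these, and $q$ is large in terms of them, as we may assume. We write $e_q(x)=e^{2\pi ix/q}$. A bound containing $q^{o(1)}$ holds with $q^\eps$ in its place for each $\eps>0$, with a constant depending on $\eps$.

\section{The exponential sums for the cubic moment}\label{sec-complete}

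\subsection{Statement of the result}

For a non-empty set $J\subset\{1,2,3\}$ and $u\in\Fqt$, put
\[
\sigma_J=\sum_{j\in J}a_j,\qquad
K_J(u)=q^{-(|J|-1)/2}\sum_{\substack{x\in(\Fqt)^J\\ \prod_{j\in J}x_j^{a_j}=u}}e_q\Bigl(\sum_{j\in J}x_j\Bigr).
\]
Changing $x$ to $-x$ gives
\begin{equation}\label{eq-conj}
\overline{K_J(u)}=K_J((-1)^{\sigma_J}u).
\end{equation}

\begin{definition}
Let $\sigma\in\Zz$. A point $t\in(\Fqt)^4$ is \emph{$\sigma$-singular} if there are a non-empty set $I\subset\{1,2,3,4\}$ and elements $\lambda_i\in\Fqb^\times$ $(i\in I)$ such that
\[
\sum_{i\in I}\lambda_i=0,\qquad \lambda_i^{2\sigma}t_i^{-2}\text{ is independent of }i\in I.
\]
\end{definition}

Necessarily $|I|\geq2$. The property is unaffected by changing the signs of some $t_i$, or by multiplying all the $t_i$ by one scalar.

\begin{proposition}\label{pr-complete}
\begin{enumerate}
\item For all $J$ and $u$ we have $K_J(u)\ll1$.
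\item Let $|J|=1$ or $3$, and put $E_J=1$ or $q^{1/2}$ respectively. If $t$ is not $\sigma_J$-singular, then
\[
C_J(t):=\sum_{s\in\Fqt}K_J(st_1)K_J(st_2)K_J(st_3)K_J(st_4)\ll E_J.
\]
\end{enumerate}
\end{proposition}

We use the following result, which is \cite[Th.~1.3]{DL} combined with Deligne's bound for weights \cite{De}. It was first proved in \cite{AS} outside a finite set of characteristics depending on $\Delta$, which would be enough here.

\begin{theorem}[Adolphson--Sperber, Denef--Loeser]\label{th-toric}
Let $f=\sum_\omega c_\omega x^\omega$ be a Laurent polynomial in $n$ variables over $\Fq$. Let $\Delta\subset\Rr^n$ be the convex hull of $0$ and of the $\omega$ with $c_\omega\neq0$, and assume that $\dim\Delta=n$. Assume also that for each face $\tau$ of $\Delta$ not containing $0$, of any dimension, $f_\tau=\sum_{\omega\in\tau}c_\omega x^\omega$ has no critical point in $(\Fqb^\times)^n$. Then
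\[
\Bigl|\sum_{x\in(\Fqt)^n}e_q(f(x))\Bigr|\leq n!\operatorname{vol}(\Delta)\,q^{n/2}.
\]
\end{theorem}

The rest of this section proves Proposition~\ref{pr-complete}.

\subsection{The cases $|J|=1$ and $|J|=2$}

Let $J=\{1\}$, say. Clearly $|K_J|\leq|a_1|$. The sum $C_J(t)$ is the sum of $e_q(x_1+\dots+x_4)$ over the $x\in(\Fqt)^4$ for which $x_i^{a_1}/t_i$ is independent of $i$. These $x$ form at most $|a_1|^3$ orbits under scaling by $\Fqt$. If $t$ is not $a_1$-singular, then $x_1+\dots+x_4\neq0$ on every orbit, so each orbit contributes $-1$.

Let $J=\{1,2\}$, say, and $g=\gcd(a_1,a_2)$. The solutions of $x_1^{a_1}x_2^{a_2}=u$ fall into at most $g$ families $(c_1y^{a_2/g},c_2y^{-a_1/g})$, $y\in\Fqt$. The two exponents are non-zero, and distinct since $a_1+a_2\neq0$. Each family thus contributes $O(q^{1/2})$ to the exponential sum, by Theorem~\ref{th-toric} with $n=1$ (Weil's bound).

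\subsection{The case $|J|=3$}

We drop the index $J$. As the $a_j$ are coprime, $\Zz^3$ has a basis $\alpha,\beta,\gamma$ with $\mathbf a\cdot\alpha=1$ and $\mathbf a\cdot\beta=\mathbf a\cdot\gamma=0$. Over any field,
\begin{equation}\label{eq-lin}
w\cdot\beta=w\cdot\gamma=0\quad\Longrightarrow\quad w=(w\cdot\alpha)\,\mathbf a .
\end{equation}
The formulas $x_j=u^{\alpha_j}y^{\beta_j}z^{\gamma_j}$ define an automorphism of the three-dimensional torus, with $\prod_jx_j^{a_j}=u$. Hence
\begin{equation}\label{eq-K}
K(u)=\frac1q\sum_{y,z\in\Fqt}e_q(x_1+x_2+x_3),\qquad x_j=u^{\alpha_j}y^{\beta_j}z^{\gamma_j}.
\end{equation}
By \eqref{eq-lin}, the linear relations between the vectors $\omega_j=(\beta_j,\gamma_j)$ are the multiples of $\mathbf a$. Since no $a_j$ vanishes, the $\omega_j$ are non-zero and distinct, and they span $\Rr^2$.

\emph{Proof of (1).} Suppose that $\sigma\neq0$, and that the polynomial of a face $\tau\not\ni0$ in \eqref{eq-K} has a critical point. At this point put $w_j=x_j$ if $\omega_j\in\tau$, and $w_j=0$ otherwise. Applying $y\partial_y$ and $z\partial_z$ gives $w\cdot\beta=w\cdot\gamma=0$. So $w$ is a non-zero multiple of $\mathbf a$, and all three $\omega_j$ lie in $\tau$. Some linear form equals $1$ on $\tau$. Applying it to $\sum_ja_j\omega_j=0$ gives $\sigma=0$, a contradiction. Thus Theorem~\ref{th-toric} gives $K(u)\ll1$.

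If $\sigma=0$, we substitute $(x_1,x_2,x_3)=(xz,yz,z)$ in the definition of $K$ and sum over $z$. With $x,y\in\Fqt$, this gives
\[
K(u)=|\{x^{a_1}y^{a_2}=u,\ x+y+1=0\}|-q^{-1}|\{x^{a_1}y^{a_2}=u\}|\ll1.
\]

\emph{Proof of (2).} By \eqref{eq-K}, $q^4C(t)$ is the exponential sum over $(\Fqt)^9$ attached to
\[
f(s,y_1,z_1,\dots,y_4,z_4)=\sum_{i=1}^4\sum_{j=1}^3x_{ij},\qquad
x_{ij}=(st_i)^{\alpha_j}y_i^{\beta_j}z_i^{\gamma_j}.
\]
The twelve exponent vectors are distinct, span $\Rr^9$, and depend only on $\mathbf a$.

Suppose that the sum of some non-empty subset of these monomials has a critical point in $(\Fqb^\times)^9$. At this point put $w_{ij}=x_{ij}$ if the monomial belongs to the subset, and $w_{ij}=0$ otherwise. Let $w_i=(w_{i1},w_{i2},w_{i3})$ and $\lambda_i=w_i\cdot\alpha$. Applying $y_i\partial_{y_i}$ and $z_i\partial_{z_i}$ and using \eqref{eq-lin}, we get $w_i=\lambda_i\mathbf a$. Applying $s\partial_s$, we get $\sum_i\lambda_i=0$.

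The set $I=\{i:\lambda_i\neq0\}$ is non-empty. For $i\in I$ no $w_{ij}$ vanishes, so $x_{ij}=\lambda_ia_j$ for all $j$, and
\[
st_i=\prod_jx_{ij}^{a_j}=\lambda_i^\sigma\prod_ja_j^{a_j}.
\]
Hence $t$ is $\sigma$-singular. For every other $t$, Theorem~\ref{th-toric} applies and gives $q^4C(t)\ll q^{9/2}$. \qed

\section{A fourth moment bound}\label{sec-fourth}

\begin{proposition}\label{pr-fourth}
Let $|J|=1$ or $3$, and let $k$ be an integer different from $0$ and $\sigma_J$. Suppose that
\[
(\log q)^2\leq U\leq H^{1/3},\qquad 4HU<q.
\]
For any complex numbers $\varphi(h)$ of modulus at most $1$, we have
\[
\sum_{s\in\Fqt}\Bigl|\sum_{0<|h|\leq H}\varphi(h)K_J(sh^k)\Bigr|^4\ll E_JH^4+\frac{qH^3\log q}{U}.
\]
\end{proposition}

We only need $k\in\{\pm a_1,\pm a_2,\pm a_3\}$, so we do not display dependence on $k$.

\subsection{Counting singular points}

\begin{lemma}\label{lm-count}
Let $\sigma=\sigma_J$, $k\notin\{0,\sigma\}$ and $1\leq V<q$. With $O(V^2)$ exceptions, every quadruple $v$ of distinct integers in $[1,V]$ has the following property: there are only $O(1)$ elements $r\in\Fqt$, with all $r+v_i\neq0$, for which $((r+v_i)^k)_{1\leq i\leq4}$ is $\sigma$-singular.
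\end{lemma}

\begin{proof}
If $\sigma=0$, singularity forces $(r+v_i)/(r+v_j)$ to be a $2|k|$-th root of unity for some $i\neq j$. This leaves $O(1)$ values of $r$.

Otherwise we may assume that $\sigma>0$, by changing the signs of both $\sigma$ and $k$. Fix the set $I$, and let $\mu\subset\Fqb^\times$ be the group of $2\sigma$-th roots of unity. There is a polynomial $Q$ such that
\[
\prod_{\zeta\in\mu^I}\Bigl(\sum_{i\in I}\zeta_iY_i\Bigr)=Q\bigl((Y_i^{2\sigma})_{i\in I}\bigr),
\]
because the product is invariant when any one $Y_i$ is multiplied by an element of $\mu$. If $r$ gives a singular point with this set $I$, we can rescale the $\lambda_i$ so that $\lambda_i^{2\sigma}=(1+v_i/r)^{2k}$. Then $1/r$ is a zero of the rational function
\[
G(X)=Q\bigl(((1+v_iX)^{2k})_{i\in I}\bigr),
\]
which has bounded degree. It remains to count the $v$ for which $G$ vanishes identically.

Put $\theta=k/\sigma\in\Fq$; then $\theta\neq0,1$. By Hensel's lemma, $(1+v_iX)^{2k}$ has a $2\sigma$-th root
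\[
Y_i=1+\theta v_iX+\tfrac12\theta(\theta-1)v_i^2X^2+\cdots\in\Fq[[X]].
\]
If $G=0$, then $\sum_{i\in I}\zeta_iY_i=0$ for some $\zeta\in\mu^I$, whence
\[
\sum_{i\in I}\zeta_i=\sum_{i\in I}\zeta_iv_i=\sum_{i\in I}\zeta_iv_i^2=0.
\]
The $v_i$ are distinct modulo $q$, so Vandermonde's determinant excludes $|I|\leq3$. If $|I|=4$, the projective point $[v_2-v_1:v_3-v_1:v_4-v_1]$ lies on the line $\zeta_2X_2+\zeta_3X_3+\zeta_4X_4=0$ and on the smooth conic $\zeta_2X_2^2+\zeta_3X_3^2+\zeta_4X_4^2=0$. These meet in at most two points. So $v_1$, $v_2$ and $\zeta$ leave at most two choices for $(v_3,v_4)$.
\end{proof}

\subsection{Proof of Proposition \ref{pr-fourth}}

We drop the index $J$ and write $F(s)$ for the sum over $h$.

\subsubsection*{The shift}
Put $V=\lfloor H/U\rfloor$, so that $V^2\gg HU$. Let $\mcA$ be the set of pairs $(m,p)$ with $p\leq U$ prime, $|m|\leq2H$ and $p\nmid m$. Then $|\mcA|\ll H\pi(U)$. The fractions $m/p$ are in lowest terms and $4HU<q$, so they give \emph{distinct} non-zero elements of $\Fq$.

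For $0<|h|\leq H$, let $\pi_h$ be the number of primes $p\leq U$ not dividing $h$. Since $U\geq(\log q)^2$ and $h$ has $O(\log q)$ prime factors, $\pi_h\geq\pi(U)/2$. The integer $h$ has exactly $\pi_hV$ representations $h=m+pv$ with $(m,p)\in\mcA$ and $1\leq v\leq V$. Setting $\psi(h)=\varphi(h)\pi(U)/\pi_h$, we have $|\psi(h)|\leq2$ and
\[
F(s)=\frac1{\pi(U)V}\sum_{(m,p)\in\mcA}F_{m,p}(s),\qquad
F_{m,p}(s)=\sum_v\psi(m+pv)K(s(m+pv)^k).
\]
Here and below, $v$ is restricted by $1\leq v\leq V$ and $0<|m+pv|\leq H$. H\"older's inequality gives
\begin{equation}\label{eq-holder}
\sum_s|F(s)|^4\ll\frac{H^3}{\pi(U)V^4}\sum_{(m,p)\in\mcA}\sum_s|F_{m,p}(s)|^4.
\end{equation}

\subsubsection*{Removing repeated indices}
Take at most $V$ real numbers $x_v=O(1)$, with power sums $P_j=\sum_vx_v^j$. Let $\sum^*$ denote summation over pairwise distinct indices. Newton's identity reads
\[
\sideset{}{^*}\sum x_{v_1}x_{v_2}x_{v_3}x_{v_4}=P_1^4-6P_1^2P_2+3P_2^2+8P_1P_3-6P_4.
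\]
Since $P_j\ll V$ and $6P_1^2P_2\leq\frac12P_1^4+18P_2^2$, it implies
\[
P_1^4\leq2\sideset{}{^*}\sum x_{v_1}x_{v_2}x_{v_3}x_{v_4}+O(V^2).
\]
Apply this to the real parts and to the imaginary parts of the terms of $F_{m,p}(s)$. They are bounded, by Proposition~\ref{pr-complete}\,(1). By \eqref{eq-conj}, they are linear combinations of $K(\pm s(m+pv)^k)$ with bounded coefficients independent of $s$. Summing over $s$, we obtain
\[
\sum_s|F_{m,p}(s)|^4\ll qV^2+\sideset{}{^*}\sum_{v_1,\dots,v_4}\ \sum_{\text{signs}}
\bigl|C\bigl(\pm(m+pv_1)^k,\dots,\pm(m+pv_4)^k\bigr)\bigr|.
\]

\subsubsection*{Conclusion}
Each sum $C$ is $O(q)$. By Proposition~\ref{pr-complete}\,(2) it is $O(E)$, unless $((r+v_i)^k)_i$ is $\sigma$-singular for $r=m/p$. As the ratios $r$ are distinct, Lemma~\ref{lm-count} shows that this happens for $O(|\mcA|V^2+V^4)$ choices of $(m,p,v_1,\dots,v_4)$. Hence
\[
\sum_{(m,p)\in\mcA}\sum_s|F_{m,p}(s)|^4\ll|\mcA|(EV^4+qV^2)+qV^4.
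\]
So \eqref{eq-holder} is $\ll EH^4+qH^4/V^2+qH^3/\pi(U)$. We conclude using $V^2\gg HU$ and $\pi(U)\gg U/\log q$. \qed

\section{Analysis of the cubic moment}\label{sec-moment}

\subsection{Reduction to twisted moments}

For $\xi\in\Fqt$ let
\[
M(\xi)=\frac1{q-1}\sum_{\chi\bmod q}\overline\chi(\xi)\prod_{j=1}^3L(1/2,\chi^{a_j}).
\]
This is real, as one sees by changing $\chi$ to $\overline\chi$. The number of $d$-th roots of a character $\chi$ is $\sum_{\xi^d=1}\overline\chi(\xi)$, so
\begin{equation}\label{eq-twist}
M_{ad,bd,cd}(q)=\sum_{\xi^d=1}M(\xi).
\end{equation}
We will prove the following statement.

\begin{theorem}\label{th-twist}
For every $\xi\in\Fqt$ there is $R(\xi)\geq0$ such that
\[
M(\xi)=\mathbf 1_{\xi=1}D_{a,b,c}+R(\xi)+O(q^{-1/600+o(1)}).
\]
If $a=b$ and $\xi^d=1$, then $R(\xi)\ll q^{-\eta}$ for some $\eta=\eta(a,c,d)>0$.
\end{theorem}

The averages over even and over odd characters are $M(\xi)\pm M(-\xi)$, so this also gives the more detailed statement \cite[Th.~4.1]{FKMS}.

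\subsection{Dyadic decomposition}

Fix a smooth function $W\geq0$, supported in $[1/2,2]$, with $\sum_NW(x/N)=1$ for $x\geq1$, where $N$ runs over $1,2,4,\dots$. For non-trivial $\chi$, partial summation gives
\[
L(1/2,\chi)=\sum_NS_N(\chi),\qquad S_N(\chi)=\sum_{n\geq1}\frac{\chi(n)}{\sqrt n}W\Bigl(\frac nN\Bigr).
\]
Let $\Phi$ be the Fourier transform of $x^{-1/2}W(x)$, and let $g(\chi)=q^{-1/2}\sum_{x\in\Fqt}\chi(x)e_q(x)$. For non-trivial $\chi$, Poisson summation gives
\begin{equation}\label{eq-poisson}
S_N(\chi)=g(\chi)\Bigl(\frac Nq\Bigr)^{1/2}\sum_{h\neq0}\overline\chi(h)\Phi\Bigl(\frac{hN}q\Bigr).
\end{equation}
Thus $S_N(\chi)\ll\min(N,q/N)^{1/2}$, and $S_N(\chi)\ll_A(q/N)^A$ for $N\geq q$ and all $A>0$. In particular $\sum_N|S_N(\chi)|\ll q^{1/4}$.

Call $\chi$ \emph{generic} if no $\chi^{a_j}$ is trivial. There are $O(1)$ other characters. For each of them, one factor $L(1/2,\chi^{a_j})$ is $O(1)$ and the others are $O(q^{1/4})$. Therefore
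\begin{equation}\label{eq-split}
M(\xi)=M_1+M_2+O(q^{-1/2}),
\end{equation}
where $M_1$ and $M_2$ are the sums of
\[
T(N_1,N_2,N_3)=\frac1{q-1}\sum_{\chi\text{ generic}}\overline\chi(\xi)\prod_{j=1}^3S_{N_j}(\chi^{a_j})
\]
over $N_1N_2N_3\leq X$ and $N_1N_2N_3>X$ respectively. We choose
\[
X=q^{2-\delta},\qquad\delta=1/300.
\]

\section{Analysis of $M_1$}\label{sec-M1}

\subsection{The main term}

Restoring the non-generic characters changes each of the $O(\log^3q)$ terms of $M_1$ by $O(X^{1/2}/q)$. By orthogonality,
\[
M_1=\sum_{\substack{q\nmid lmn\\ l^am^bn^c\equiv\xi\bmod q}}\frac{w(l,m,n)}{\sqrt{lmn}}+O(q^{-\delta/2+o(1)}),
\]
where $w(l,m,n)=\sum_{N_1N_2N_3\leq X}W(l/N_1)W(m/N_2)W(n/N_3)$. We have $0\leq w\leq1$, with $w=1$ for $lmn\leq X/8$ and $w=0$ for $lmn>8X$. Define $R(\xi)\geq0$ to be the contribution of the terms for which the rational number $l^am^bn^c$ is not $1$.

The other terms occur only when $\xi=1$. If $l^am^bn^c=1$, the valuations of $l,m,n$ at any prime satisfy $ae_1+be_2+ce_3=0$. By admissibility, $e_1+e_2+e_3$ is not $1$ or $2$, so $lmn$ is cube-full. There are $O(x^{1/3})$ cube-full integers up to $x$. By the divisor bound, the series $D_{a,b,c}$ converges, and its terms with $lmn>X/8$ contribute $O(X^{-1/6+o(1)})$. Also $q\mid lmn$ would force $lmn\geq q^3>8X$. Hence
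\begin{equation}\label{eq-M1}
M_1=\mathbf 1_{\xi=1}D_{a,b,c}+R(\xi)+O(q^{-\delta/2+o(1)}).
\end{equation}

\subsection{The remainder when $a=b$}

\begin{proposition}\label{pr-R}
If $a=b$ and $\xi^d=1$, then $R(\xi)\ll q^{-\eta}$ for some $\eta=\eta(a,c,d)>0$.
\end{proposition}

\begin{proof}
Merge $lm$ into one variable, again called $l$, and split dyadically. By the divisor bound, it suffices to show that $\mcN\ll(LN)^{1/2}q^{-\eta}$ for some $\eta>0$, where $L,N\geq1$, $LN\ll X$, and $\mcN$ counts the pairs of positive integers prime to $q$ with
\[
l\leq L,\qquad n\leq N,\qquad l^an^c\equiv\xi\bmod q,\qquad l^an^c\neq1.
\]
This problem is symmetric in $(a,L)$ and $(c,N)$, so we assume that $N\leq L$. Then $N\ll q^{1-\delta/2}$.

Suppose that $\mcN>0$. For a solution, the numerator and denominator of $(l^an^c)^d$ are distinct and congruent modulo $q$. So $LN\geq q^\kappa$ with $1/\kappa=d\max(|a|,|c|)$, and $L\geq q^{\kappa/2}$.

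Each $n$ determines $O(1)$ classes $l\bmod q$, so $\mcN\ll N(1+L/q)$. This is enough if $L\geq q$ or $N\leq L^{1/2}$. We may therefore assume that $q^{\kappa/4}\leq N\leq L<q$.

For $x\in\Fqt$ let $\rho(x)$ be the number of $n\leq N$ with $x^an^c=\xi$ in $\Fq$, and put $\rho(0)=0$. For $y\in\Fqt$ we have
\[
\sum_{x\in\Fq}\rho(x)e_q(xy)=\sum_{n\leq N}K_{\{1\}}(\xi y^an^{-c}),
\]
and for $y=0$ the left side is $O(N)$. The map $y\mapsto\xi y^a$ has bounded fibres, and $-c\neq a$. Apply Parseval's identity and Proposition~\ref{pr-fourth}, with $U=\min(N^{1/3},q^{\delta/3})$. Writing $*$ for additive convolution, we get
\[
\sum_{z\in\Fq}(\rho*\rho)(z)^2\ll\frac{N^4}q+\frac{N^3\log q}U\ll\frac{N^3\log q}U.
\]
Now $\mcN\leq\sum_{1\leq l\leq L}\rho(l)$, and the sums $l+l'$ occupy at most $2L$ classes modulo $q$. By the Cauchy--Schwarz inequality,
\[
\mcN^4\leq2L\sum_z(\rho*\rho)(z)^2\ll\frac{(LN)^2\log q}U.
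\]
Since $U\geq\min(q^{\kappa/12},q^{\delta/3})$, the result follows.
\end{proof}

\section{The sum $M_2$}\label{sec-M2}

\begin{proposition}\label{pr-M2}
Uniformly for $\xi\in\Fqt$, we have $M_2\ll q^{-\delta/2+o(1)}$.
\end{proposition}

Fix a small $\eps>0$, and write $A\lle B$ for $A\ll_\eps q^{O(\eps)}B$. The terms with some $N_j>q^{1+\eps}$ contribute $O_\eps(q^{-1})$ in total, by the bounds following \eqref{eq-poisson}. There remain $O(\log^3q)$ terms $T=T(N_1,N_2,N_3)$, and we must show that each satisfies $T\lle q^{-\delta/2}$.

Put $H_j=q^{1+\eps}/N_j\geq1$ and $P=H_1H_2H_3$. Admissibility is symmetric in the three exponents, so we may assume that
\[
H_1\leq H_2\leq H_3,\qquad P\leq q^{1+\delta+3\eps}.
\]

\subsection{Dual expressions}

Choose a non-empty $J\subset\{1,2,3\}$. Put $(Z_j,b_j)=(H_j,a_j)$ for $j\in J$ and $(Z_j,b_j)=(2N_j,-a_j)$ for $j\notin J$, and let $Z=Z_1Z_2Z_3$. Apply \eqref{eq-poisson} to the factors of $T$ with $j\in J$, and discard the negligible terms with $|h|>H_j$. In the resulting expression, restore the non-generic characters, using $|g(\chi)|\leq1$. Opening the Gauss sums gives
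\[
\frac1{q-1}\sum_\chi\overline\chi(u)\prod_{j\in J}g(\chi^{a_j})=q^{-1/2}K_J(u).
\]
We obtain
\begin{equation}\label{eq-dual}
|T|\lle|T_J|+\frac{Z^{1/2}}q,\qquad
T_J=\frac1{\sqrt{qZ}}\sum_{\substack{0<|h_j|\leq Z_j\\ q\nmid h_1h_2h_3}}
\varphi_1(h_1)\varphi_2(h_2)\varphi_3(h_3)K_J(\xi h_1^{b_1}h_2^{b_2}h_3^{b_3}),
\end{equation}
for some coefficients with $|\varphi_j|\leq1$.

\subsection{The easy ranges}

By Proposition~\ref{pr-complete}\,(1), $T\lle(Z/q)^{1/2}$ for each $J$. Taking $J=\{1,2,3\}$ and then $J=\{1,2\}$ gives
\[
T\lle(P/q)^{1/2},\qquad T\lle(H_1H_2/H_3)^{1/2}=P^{1/2}/H_3.
\]
One of these is sufficient unless
\begin{equation}\label{eq-range}
P>q^{1-\delta},\qquad H_3<q^{1/2+\delta},
\end{equation}
which we now assume. In both cases below $Z\lle q^{1+31\delta}$, so the term $Z^{1/2}/q$ in \eqref{eq-dual} is negligible. It is enough to prove that $|T_J|^4\lle q^{-2\delta}$.

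\subsection{The case $H_1\geq q^{15\delta}$}

Take $J=\{1,2,3\}$, so that $Z=P$. Let $\nu(s)$ count the pairs $(h_2,h_3)$ in \eqref{eq-dual} with $\xi h_2^{a_2}h_3^{a_3}=s$. Then $\sum_s\nu(s)\ll H_2H_3$.

The map $\chi\mapsto\chi^{a_j}$ has bounded fibres. Counting solutions of $hh'\equiv h''h'''\bmod q$ with the divisor bound, and using \eqref{eq-range}, we find
\[
\frac1{q-1}\sum_\chi\Bigl|\sum_{0<|h|\leq H_j}\chi^{a_j}(h)\Bigr|^4\lle H_j^2\Bigl(1+\frac{H_j^2}q\Bigr)\ll q^{2\delta}H_j^2.
\]
Orthogonality and the Cauchy--Schwarz inequality then give $\sum_s\nu(s)^2\lle q^{2\delta}H_2H_3$.

Let $F(s)=\sum_{0<|h|\leq H_1}\varphi_1(h)K_J(sh^{a_1})$. We have $a_1\neq\sigma_J$ because $a_2+a_3\neq0$, and $H_1\leq P^{1/3}$. So Proposition~\ref{pr-fourth} applies with $U=H_1^{1/3}$. By H\"older's inequality,
\begin{align*}
|T_J|^4&\leq(qP)^{-2}\Bigl(\sum_s\nu(s)\Bigr)^2\Bigl(\sum_s\nu(s)^2\Bigr)\sum_s|F(s)|^4\\
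&\lle(qP)^{-2}q^{2\delta}(H_2H_3)^3\bigl(q^{1/2}H_1^4+qH_1^{8/3}\bigr)
=q^{2\delta}\,\frac Pq\,\bigl(H_1q^{-1/2}+H_1^{-1/3}\bigr)\\
&\lle q^{3\delta}\bigl(q^{-1/6+\delta/3}+q^{-5\delta}\bigr)\ll q^{-2\delta}.
\end{align*}

\subsection{The case $H_1<q^{15\delta}$}

Take $J=\{1\}$, so that $Z=4H_1N_2N_3$. By \eqref{eq-range} we have $H_2H_3>q^{1-16\delta}$, and hence
\[
N_2N_3\lle q^{1+16\delta},\qquad q^{1/2-\delta}\leq N_3\leq N_2\lle q^{1/2+17\delta}.
\]
Let $F(s)=\sum_{0<|h|\leq2N_3}\varphi_3(h)K_J(sh^{-a_3})$. We have $-a_3\neq a_1=\sigma_J$. So Proposition~\ref{pr-fourth} applies with $U=N_3^{1/3}$, and gives
\[
\sum_s|F(s)|^4\lle N_3^4+qN_3^{8/3}\ll qN_3^{8/3}.
\]
For fixed $h_1$, the map $h_2\mapsto\xi h_1^{a_1}h_2^{-a_2}\in\Fqt$ has bounded fibres on $0<|h_2|\leq2N_2$. We apply H\"older's inequality in $h_2$ and sum trivially over $h_1$. This yields
\[
|T_J|^4\lle(qZ)^{-2}H_1^4N_2^3\cdot qN_3^{8/3}\ll\frac{H_1^2N_2N_3}{qN_3^{1/3}}
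\lle q^{46\delta+\delta/3-1/6}\leq q^{-2\delta},
\]
since $\delta=1/300$. This proves Proposition~\ref{pr-M2}. \qed

\section{Completion of the proofs}\label{sec-end}

\subsection{Proof of Theorem \ref{th-twist}}

Insert \eqref{eq-M1} and Proposition~\ref{pr-M2} into \eqref{eq-split}, and note that $\delta/2=1/600$. The last assertion is Proposition~\ref{pr-R}. \qed

\subsection{Proof of Theorem \ref{th-main}}

Sum Theorem~\ref{th-twist} over the at most $d$ solutions of $\xi^d=1$. By \eqref{eq-twist},
\[
M_{ad,bd,cd}(q)=D_{a,b,c}+\sum_{\xi^d=1}R(\xi)+O(q^{-1/600+o(1)}).
\]
Part (1) follows because $R(\xi)\geq0$, and part (2) because $R(\xi)\ll q^{-\eta}$ when $a=b$.

The convergence of $D_{a,b,c}$ was shown in \S\ref{sec-M1}. If $a,b,c$ have the same sign, its only term is $l=m=n=1$. If, say, $a>0>c$, then $(l,m,n)=(2^{|c|},1,2^a)$ gives a further positive term. \qed

\begin{thebibliography}{99}

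\bibitem{AS} A. Adolphson and S. Sperber, \emph{Exponential sums and Newton polyhedra: cohomology and estimates}, Ann. of Math. (2) \textbf{130} (1989), 367--406.

\bibitem{BG} J. Bourgain and M. Z. Garaev, \emph{Sumsets of reciprocals in prime fields and multilinear Kloosterman sums}, Izv. Math. \textbf{78} (2014), 656--707; arXiv:1211.4184.

\bibitem{CL} C. Chen and X. Lin, \emph{$L$-functions of certain exponential sums over finite fields}, arXiv:2002.02023.

\bibitem{De} P. Deligne, \emph{La conjecture de Weil, II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem{DL} J. Denef and F. Loeser, \emph{Weights of exponential sums, intersection cohomology, and Newton polyhedra}, Invent. Math. \textbf{106} (1991), 275--294.

\bibitem{FKM} \'E. Fouvry, E. Kowalski and Ph. Michel, \emph{Toroidal families and averages of $L$-functions, I}, Acta Arith. \textbf{214} (2024), 109--142.

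\bibitem{Bil} \'E. Fouvry, E. Kowalski, Ph. Michel and W. Sawin, \emph{Bilinear forms with trace functions}, arXiv:2511.09459.

\bibitem{FKMS} \'E. Fouvry, E. Kowalski, Ph. Michel and W. Sawin, \emph{Toroidal families and averages of $L$-functions, II: cubic moments}, arXiv:2603.10746.

\bibitem{FM} \'E. Fouvry and Ph. Michel, \emph{Sur certaines sommes d'exponentielles sur les nombres premiers}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{31} (1998), 93--126.

\bibitem{FI} J. B. Friedlander and H. Iwaniec, \emph{Incomplete Kloosterman sums and a divisor problem}, with an appendix by B. J. Birch and E. Bombieri, Ann. of Math. (2) \textbf{121} (1985), 319--350.

\bibitem{HB} D. R. Heath-Brown, \emph{The divisor function $d_3(n)$ in arithmetic progressions}, Acta Arith. \textbf{47} (1986), 29--56.

\bibitem{KMS} E. Kowalski, Ph. Michel and W. Sawin, \emph{Bilinear forms with Kloosterman sums and applications}, Ann. of Math. (2) \textbf{186} (2017), 413--500.

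\bibitem{Pierce} L. B. Pierce, \emph{The $3$-part of class numbers of quadratic fields}, J. London Math. Soc. (2) \textbf{71} (2005), 579--598.

\end{thebibliography}

\end{document}
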